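# A short proof of parameter regularity for dynamical determinants of expanding circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jézéquel proved that the dynamical determinant of a finitely differentiable expanding circle map depends differentiably on parameters, on a disc containing its first zero. We give a short, self-contained proof that uses calculus and no spectral theory. If $b_n$ is the weighted sum over points of period $n$, then $\log b_{2n}-2\log b_n$ is exponentially small, while its parameter derivatives grow at most polynomially. Interpolating between these two bounds gives the theorem. The proof also yields the optimal order of differentiability.

## 1. Introduction

Let $S^1=\mathbb R/\mathbb Z$ and $0<\lambda<1$. Let $T:S^1\to S^1$ satisfy $|T'|\ge\lambda^{-1}$, let $g:S^1\to\mathbb R$, and put $S_ng=\sum_{i=0}^{n-1}g\circ T^i$. Define

$$
b_n=\sum_{T^nx=x}\frac{e^{S_ng(x)}}{1-1/(T^n)'(x)} .
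$$

Every term is positive, whether $T$ preserves or reverses orientation. For a family $(T_t,g_t)$, write $b_n(t)$ for these sums and $P(t)$ for the topological pressure of $g_t$ with respect to $T_t$.

**Theorem A** (Jézéquel [J, Theorem 6.1]). *Let $U\ni0$ be open in $\mathbb R^\nu$, and let $r\ge4$ and $N\ge1$ be integers. Let $t\mapsto T_t\in C^{r+1}(S^1,S^1)$ and $t\mapsto g_t\in C^r(S^1,\mathbb R)$ be $C^N$ on $U$, with $|T_t'|\ge\lambda^{-1}$. Set $k=\min(\lfloor r/2-7/4\rfloor,\,r-4,\,N-1)$. Then there are $R>e^{-P(0)}$ and a neighbourhood $W$ of $0$ such that:*

*(i) for $t\in W$, the series $\sum_{n\ge1}b_n(t)z^n/n$ has positive radius of convergence;*

*(ii) for $t\in W$, the function $\exp\big(-\sum_{n\ge1}b_n(t)z^n/n\big)$ extends to a holomorphic function $d(\cdot,t)$ on $\{|z|<R\}$;*

*(iii) for $t\in W$, the number $e^{-P(t)}$ is the unique zero of $d(\cdot,t)$, and it is simple;*

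*(iv) $d$ is $C^k$ on $\{|z|<R\}\times W$.*

### Previous work

Pollicott and Vytnova [PV], building on Ruelle [R1], used the analytic version of this statement to express linear response through periodic points. For one fixed map, (i)–(iii) are classical [PP, R2]. The pressure, which locates the zero of $d$, is known to be a $C^{r-1}$ function of a $C^r$ map and potential [BC].

To my knowledge, the only proof of Theorem A in the literature is the one in [J]. Following Baladi [Ba], it uses a Paley–Littlewood decomposition to split the transfer operator on Sobolev spaces into a nuclear part and a small bounded part. It then combines flat traces with the spectral perturbation theory of Keller–Liverani and Gouëzel–Liverani [KL, GL].

The work [KKPW] on Anosov flows suggests another route. That route would need smooth dependence of the conjugacy in a Hölder norm, symbolic coding, and the spectral theory that continues zeta functions of Hölder potentials [PP].

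### What is new

The main contribution is an elementary proof that uses none of these tools. It gives the following stronger statement.

**Theorem 1.** *Let $U\ni0$ be open in $\mathbb R^\nu$, or in any real Banach space, and let $m\ge1$ be an integer. Suppose that $T_t(x)$, $T_t'(x)$ and $g_t(x)$ are $C^m$ functions of $(t,x)\in U\times S^1$, and that $|T_t'|\ge\lambda^{-1}$. Then (i)–(iv) hold with $k=m-1$.*

Theorem A follows at once. Its hypotheses imply those of Theorem 1 with $m=\min(N,r)$, and its exponent is at most $m-1$.

Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem A, determines the best exponent.

**Theorem 2.** *Theorem A holds for all $r,N\ge1$ with $k=\min(N,r-1)$. This exponent cannot be increased.*

The application to linear response needs $d\in C^2$. Theorem 2 gives this for a $C^2$ curve of $C^4$ maps and a $C^3$ observable. By comparison, [J, Corollary 6.2] assumes a $C^3$ curve of $C^8$ maps and a $C^7$ observable.

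### Method and credits

We study

$$
\Delta_n=\log b_{2n}-2\log b_n .
$$

A kernel $M$ of rank one satisfies $\operatorname{tr}M^2=(\operatorname{tr}M)^2$. Section 2 uses an approximate form of this identity to show that $\Delta_n$ is exponentially small. Section 3 shows that the $t$-derivatives of $\Delta_n$ grow at most polynomially. By interpolation, those of order less than $m$ are exponentially small too. We therefore never differentiate an operator with respect to $t$.

Several ingredients are classical in origin.

- Lemma 3 is the cone contraction of Birkhoff [Bi], as used in dynamics by Liverani [Li] and others.
- Smoothing a kernel to obtain a sum over fixed points is the idea behind flat traces [AB, Ba, J]. Here the smoothing is kept at scale $\lambda^{n/2}$.
- The interpolation inequality is Landau's.
- Telescoping along $n,2n,4n,\dots$ is Tate's device for canonical heights. Goldstein and Schlag [GS] compare scales $n$ and $2n$ to prove regularity of Lyapunov exponents.

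We prove what we use of each.

## 2. Doubling the period

In this section $T$ and $g$ are $C^1$, with $|T'|\ge\lambda^{-1}$ and $|g'|\le G$. **All constants depend only on $\lambda$ and $G$.** For $s\in S^1$, let $|s|\le\frac12$ be the distance from $s$ to $0$. Put

$$
K=\frac{1+G}{(1-\lambda)^2},\qquad \varepsilon=\frac{e^{-K}}{2K+1}.
$$

Let $\mathcal C_A$ be the cone of Lipschitz functions $f\ge0$ on $S^1$ with $|f'|\le Af$ almost everywhere. Such a function satisfies

$$
e^{-A|s|}f(x)\le f(x+s)\le e^{A|s|}f(x), \tag{1}
$$

so it is positive unless it is identically zero.

Let $Lf(x)=\sum_{Ty=x}e^{g(y)}f(y)$. Since $(Lf)'=L\big((f'+g'f)/T'\big)$, we have $L\mathcal C_A\subset\mathcal C_{\lambda(A+G)}$. Also $\lambda(K+1+G)\le K$ and $1+G\lambda/(1-\lambda)\le K$. Hence

$$
L\mathcal C_{K+1}\subset\mathcal C_K,\qquad L^\ell\mathcal C_{\lambda^{-\ell}}\subset\mathcal C_K\quad(\ell\ge0). \tag{2}
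$$

**Lemma 3.** *For nonzero $f,h\in\mathcal C_K$, the oscillation of $\log(L^nf/L^nh)$ on $S^1$ is at most $\varepsilon^{-2}(1+\varepsilon)^{-n}$.*

*Proof.* We first note that

$$
\varphi,\psi\in\mathcal C_K,\quad\varphi(0)\ge\psi(0)\quad\Longrightarrow\quad\varphi-\varepsilon\psi\in\mathcal C_{K+1}. \tag{3}
$$

Indeed, (1) gives $\psi\le e^K\varphi$, that is, $(2K+1)\varepsilon\psi\le\varphi$. Therefore $|\varphi'-\varepsilon\psi'|\le K(\varphi+\varepsilon\psi)\le(K+1)(\varphi-\varepsilon\psi)$.

Rescale so that $f(0)=h(0)$. We construct nested intervals $[\alpha,\beta]$, one for each $n$, such that $L^n(f-\alpha h)$ and $L^n(\beta h-f)$ lie in $\mathcal C_{K+1}$. For $n=0$ the interval $[\varepsilon,\varepsilon^{-1}]$ works, by (3).

Given the interval for $n$, the functions $\varphi=L^{n+1}(f-\alpha h)$ and $\psi=L^{n+1}(\beta h-f)$ lie in $\mathcal C_K$ by (2). If $\varphi(0)\ge\psi(0)$, then (3) lets us replace $\alpha$ by $(\alpha+\varepsilon\beta)/(1+\varepsilon)$. Otherwise it lets us replace $\beta$ by $(\beta+\varepsilon\alpha)/(1+\varepsilon)$. Either way, the length is divided by $1+\varepsilon$.

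So $L^nf/L^nh$ takes its values in a subinterval of $[\varepsilon,\varepsilon^{-1}]$ of length at most $\varepsilon^{-1}(1+\varepsilon)^{-n}$. Taking logarithms gives the claim. ∎

**Proposition 4.** *There are $C$ and $\theta<1$ such that $|\Delta_n|\le C\theta^n$ for all $n\ge1$.*

*Proof.* Let $\theta=\max\big(\lambda,(1+\varepsilon)^{-1}\big)^{1/2}$ and fix $n$. For positive quantities, write $X\approx Y$ if $|\log(X/Y)|\le C\theta^n$, uniformly in all variables. This relation is preserved by sums, by integrals and by powers of $L$, with the same $C$.

Let $\ell=\lfloor n/2\rfloor$. Let $\kappa$ be the probability density on $S^1$ proportional to $\exp(-\lambda^{-\ell}|s|)$. Then $\kappa\in\mathcal C_{\lambda^{-\ell}}$, and integration by parts gives $\int|s|\kappa(s)\,ds\le\lambda^\ell$. For nonzero $f\in\mathcal C_K$, (1) and Jensen's inequality give $e^{-K\lambda^\ell}\le(\kappa*f)/f\le1+Ke^K\lambda^\ell$. Thus

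$$
\kappa*f\approx f. \tag{4}
$$

Define the positive continuous kernels

$$
M_j(x,y)=L^j[\kappa(\cdot-y)](x)=\sum_{T^ju=x}e^{S_jg(u)}\kappa(u-y).
$$

By (2), $M_j(\cdot,y)\in\mathcal C_K$ for $j\ge\ell$. We need three facts about these kernels.

**(a)** *For $j\ge n$, we have $\int M_j(x,x)\,dx\approx b_j$.*

The map $u\mapsto T^ju-u$ has nonvanishing derivative, so it is a covering of $S^1$. Put

$$
Z(s)=\sum_{T^ju-u=s}e^{S_jg(u)}.
$$

We have

$$
|(S_jg)'|\le G\sum_{i<j}|(T^i)'|\le\frac{G}{1-\lambda}|(T^j)'|\le K\,|(T^j)'-1| .
$$

Differentiating $Z$ term by term therefore shows that $Z\in\mathcal C_K$.

Now substitute $x=T^ju$, replace $|(T^j)'|$ by $|(T^j)'-1|\approx|(T^j)'|$, substitute $s=T^ju-u$, and use (4):

$$
\int M_j(x,x)\,dx=\int e^{S_jg(u)}\kappa(u-T^ju)\,|(T^j)'(u)|\,du\approx\int\kappa(-s)Z(s)\,ds\approx Z(0)\approx b_j .
$$

**(b)** *We have $\int M_n(x,y)M_n(y,x)\,dy\approx M_{2n}(x,x)$.*

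With $f=M_n(\cdot,x)\in\mathcal C_K$, the left side is $L^n(\kappa*f)(x)$ and the right side is $L^nf(x)$. Apply (4).

**(c)** *We have $M_n(x,y)M_n(y,x)\approx M_n(x,x)M_n(y,y)$.*

Apply Lemma 3 to $M_\ell(\cdot,x)$ and $M_\ell(\cdot,y)$, with $n-\ell\ge n/2$ iterations. Comparing the values at $x$ and at $y$ gives $M_n(x,x)/M_n(x,y)\approx M_n(y,x)/M_n(y,y)$.

Together, the three facts give

$$
b_{2n}\approx\int M_{2n}(x,x)\,dx\approx\iint M_n(x,y)M_n(y,x)\,dy\,dx\approx\Big(\int M_n(x,x)\,dx\Big)^2\approx b_n^2 .
$$

This is the required bound. ∎

## 3. Parameter derivatives grow polynomially

Assume the hypotheses of Theorem 1. Since $S^1$ is compact, there is an open ball $B\subset U$, centred at $0$, such that the derivatives of orders $1,\dots,m$ of $T_t(x)$, $\log|T_t'(x)|$ and $g_t(x)$ are bounded on $B\times S^1$. From now on, constants may depend on the family but not on $n$ or $t$. We write $D^j$ for the $j$th differential in $t$.

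**Proposition 5.** *The function $\log b_n$ is $C^m$ on $B$, and $\|D^j\log b_n\|\le Cn^j$ for $1\le j\le m$.*

*Proof.* Lift $T_t$ to $F_t:\mathbb R\to\mathbb R$, continuously in $t$, and let $q$ be the common degree. For each integer $a$, the equation $F_t^n(x)-x=a$ has exactly one solution, because $|(F_t^n)'-1|\ge\lambda^{-1}-1$. This solution is $C^m$ in $t$ by the implicit function theorem. As $a$ runs through a set of representatives modulo $q^n-1$, these solutions list each fixed point of $T_t^n$ once.

Fix one of them and let $x_i(t)$, $i\in\mathbb Z/n\mathbb Z$, be its orbit. We claim that $\|D^jx_i\|\le C$ for $1\le j\le m$, uniformly over all periodic orbits. Differentiating $x_{i+1}=T_t(x_i)$ a total of $j$ times gives

$$
D^jx_{i+1}=T_t'(x_i)\,D^jx_i+Q_{i,j}.
$$

Here $Q_{i,j}$ is a universal polynomial expression in $Dx_i,\dots,D^{j-1}x_i$ and the derivatives of $T_t(x)$ of orders $1,\dots,j$. By induction on $j$, it is bounded. Hence $\mu=\max_i\|D^jx_i(t)\|$ satisfies $\lambda^{-1}\mu\le\mu+C$, which proves the claim.

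It follows that the derivatives of orders $1,\dots,m$ of

$$
\sigma(t)=\sum_ig_t(x_i(t)),\qquad\tau(t)=\sum_i\log|T_t'(x_i(t))|
$$

are $O(n)$. Our fixed point contributes $w=e^\sigma/(1\pm e^{-\tau})$ to $b_n$, with a sign independent of $t$. On the half-plane $\tau\ge\log\lambda^{-1}$, each partial derivative of $w$ in $(\sigma,\tau)$ is $O(w)$. So the chain rule gives $\|D^jw\|\le Cn^jw$.

All the contributions $w$ are positive, so summing gives $\|D^jb_n\|\le Cn^jb_n$. Finally, $D^j\log b_n$ is a universal linear combination of products of factors $D^ib_n/b_n$ whose orders $i$ add up to $j$. ∎

## 4. Proof of Theorem 1

**Step 1: interpolation.** Propositions 4 and 5 give, uniformly on $B$,

$$
|\Delta_n|\le C\theta^n,\qquad\|D^j\Delta_n\|\le Cn^m\quad(1\le j\le m).
$$

For $j+2\le m$, Taylor's formula gives

$$
\|D^{j+1}\Delta_n(t)\|\le\frac2h\sup\|D^j\Delta_n\|+\frac h2\sup\|D^{j+2}\Delta_n\|,
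$$

where the suprema are over a closed ball in $B$ with centre $t$ and radius $h$.

Suppose $\|D^j\Delta_n\|\le C\theta^n$ on the ball $\|t\|<\rho$ inside $B$. Taking $h=\frac12\rho\,\theta^{n/2}$ gives $\|D^{j+1}\Delta_n\|\le C'\theta^{n/3}$ for $\|t\|<\rho/2$. After $m-1$ such steps we have a ball $W$ centred at $0$ and a number $\gamma\in(0,1)$ with

$$
\|\Delta_n\|_{C^{m-1}(W)}\le C\gamma^n\qquad(n\ge1). \tag{5}
$$

**Step 2: the pressure.** It is standard that

$$
\tfrac1n\log b_n(t)\to P(t). \tag{6}
$$

For completeness, we check this from the definition of pressure by separated and spanning sets [W, §9.1]. The denominators in $b_n$ lie in $[1-\lambda,1+\lambda]$ and can be ignored.

For small $\eta$, the map $T$ multiplies distances not exceeding $\eta$ by at least $\lambda^{-1}$. So $\operatorname{Fix}T^n$ is $(n,\eta)$-separated, which gives $\limsup\frac1n\log b_n\le P$.

Conversely, let $F$ be a lift of $T$, and let $x<y$ be consecutive points of the lift of $\operatorname{Fix}T^{n+j}$. Then $|F^{n+j}y-F^{n+j}x|\le1+(y-x)\le2$. So $\operatorname{Fix}T^{n+j}$ is $(n,2\lambda^j)$-spanning. Since $|S_{n+j}g-S_ng|\le j\sup|g|$, letting $n\to\infty$ and then $j\to\infty$ gives $\liminf\frac1n\log b_n\ge P$.

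**Step 3: telescoping.** By the definition of $\Delta_n$,

$$
2^{-J}\log b_{2^Jn}-\log b_n=\sum_{j=0}^{J-1}2^{-j-1}\Delta_{2^jn}.
$$

Letting $J\to\infty$ and using (6), we get

$$
\log b_n-nP=-\sum_{j\ge0}2^{-j-1}\Delta_{2^jn}.
$$

By (5), this series converges in $C^{m-1}(W)$, and its sum has norm at most $C\gamma^n$. The case $n=1$ shows that $P$ is $C^{m-1}$. Exponentiating gives

$$
b_n=e^{nP}(1+c_n),\qquad\|c_n\|_{C^{m-1}(W)}\le C\gamma^n. \tag{7}
$$

**Step 4: the determinant.** By (7), the series in (i) converges for $|z|<e^{-P(t)}$. For such $z$,

$$
\exp\Big(-\sum_{n\ge1}\frac{b_n(t)}nz^n\Big)=\big(1-ze^{P(t)}\big)\exp\Big(-\sum_{n\ge1}\frac{c_n(t)}n\big(ze^{P(t)}\big)^n\Big). \tag{8}
$$

Again by (7), the series $\sum c_n(t)\zeta^n/n$ and its derivatives of order at most $m-1$ converge locally uniformly on $\{|\zeta|<\gamma^{-1}\}\times W$. Its sum is therefore holomorphic in $\zeta$ and $C^{m-1}$ in $(\zeta,t)$.

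Choose $R$ with $1<Re^{P(0)}<\gamma^{-1}$. Since $P$ is continuous, we may shrink $W$ so that $1<Re^{P(t)}<\gamma^{-1}$ for all $t\in W$. The right side of (8) then defines a $C^{m-1}$ function $d$ on $\{|z|<R\}\times W$, holomorphic in $z$. Its only zero is the simple zero $z=e^{-P(t)}$ of the first factor.

This proves Theorem 1, and with it Theorem A. ∎

## 5. The optimal exponent: proof of Theorem 2

**Regularity.** The evaluation map $(v,x)\mapsto v(x)$ is $C^r$ on $C^r(S^1,\mathbb R)\times S^1$. Indeed, its partial derivative in $x$ is $v'(x)$, which is $C^{r-1}$ by induction on $r$. Its partial derivative in $v$ is the Dirac mass $\delta_x\in(C^r)^*$, which is $C^{r-1}$ in $x$ by Taylor's formula.

Consider the family $(T_0+u,\,g_0+v)$, parametrized by small $(u,v)\in C^{r+1}(S^1,\mathbb R)\times C^r(S^1,\mathbb R)$. Theorem 1 applies to it with $m=r$ and a slightly larger $\lambda$, so its determinant is $C^{r-1}$. Composing with the $C^N$ map $t\mapsto(T_t-T_0,\,g_t-g_0)$ gives (i)–(iv) with $k=\min(N,r-1)$.

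**The bound $k\le N$ is necessary.** Take $T_t(x)=2x$ and $g_t(x)=a(t)$, where $a$ is $C^N$ but not $C^{N+1}$ on any neighbourhood of $0$. Then $d(z,t)=1-2e^{a(t)}z$.

**The bound $k\le r-1$ is necessary.** Take $T_t(x)=2x+t$ with $t\in\mathbb R$, and $g_t=g\in C^r$. With $X_n=\frac1{2^n-1}\mathbb Z/\mathbb Z$, we have

$$
b_n(t)=\frac1{1-2^{-n}}\sum_{x\in X_n}\exp\sum_{i<n}g(2^ix-t).
$$

So $\Phi_n(g)=\Delta_n^{(r)}(0)$ is a continuous function of $g\in C^r$.

Suppose that (i)–(iv) hold with $k=r$ for a given $g$. Then $P$ is $C^r$, by the implicit function theorem. For small $t$, the function $d(\zeta e^{-P(t)},t)/(1-\zeta)$ is holomorphic and has no zeros near a fixed disc $|\zeta|\le\rho$ with $\rho>1$. By (8), its logarithm is $-\sum c_n(t)\zeta^n/n$, and this logarithm is $C^r$ in $(\zeta,t)$ near the circle $|\zeta|=\rho$. Cauchy's formula gives $c_n^{(j)}(0)\to0$ for $0\le j\le r$. Since $\Delta_n=\log(1+c_{2n})-2\log(1+c_n)$, it follows that $\Phi_n(g)\to0$.

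If this held for every $g\in C^r$, Baire's theorem would give a ball in $C^r$ on which the $\Phi_n$ are uniformly bounded. We show that no such ball exists. Let $g$ be its centre and let $G=\sup|g'|$.

Let $p_n$ be the proportion of $b_{2n}(0)$ contributed by $X_{2n}\setminus X_n$. Translation by $1/(4^n-1)$ maps $X_n$ injectively into $X_{2n}\setminus X_n$ and changes $S_{2n}g$ by at most $G$. Hence $p_n\ge1/(1+e^G)$.

Fix a smooth compactly supported function $\chi$ equal to $x^r/r!$ near $0$. Let $v_n$ be the sum of the translates of $\eta^r\chi(\cdot/\eta)$ centred at the points of $X_{2n}\setminus X_n$. Here $\eta=\eta_n\le1$ is so small that the supports are disjoint and avoid $X_n$. The $v_n$ are bounded in $C^r$, so $g+\delta v_n$ lies in our ball for some $\delta>0$ independent of $n$.

The sets $X_n$ and $X_{2n}\setminus X_n$ are invariant under doubling. So, for small $t$, replacing $g$ by $g+\delta v_n$ multiplies the terms of $b_{2n}(t)$ indexed by $X_{2n}\setminus X_n$ by $\exp\big(2n\delta(-t)^r/r!\big)$. It leaves the other terms, and $b_n(t)$, unchanged. Therefore

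$$
|\Phi_n(g+\delta v_n)-\Phi_n(g)|=2n\delta p_n\to\infty ,
$$

a contradiction. So for some $g\in C^r$, (i)–(iv) fail with $k=r$, although the family is $C^\infty$ in $t$. ∎
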